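\documentclass[11pt]{article}
\usepackage[margin=1.05in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\E}{\mathbb E}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\bP}{\mathbf P}
\newcommand{\bE}{\mathbf E}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\cW}{\mathcal W}
\newcommand{\cV}{\mathcal V}
\newcommand{\cE}{\mathcal E}
\newcommand{\ind}{\mathbf 1}
\newcommand{\dd}{\mathrm d}
\newcommand{\ii}{\mathrm i}
\newcommand{\ra}{\mathrm a}
\newcommand{\rb}{\mathrm b}
\newcommand{\Lcg}{\mathscr L^{\mathrm{(cg)}}}

\title{A short construction of the critical disordered pinning measure}
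\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Wei and Yu proved that the rescaled partition functions of the marginally relevant pinning model have a universal limit in the critical window, the critical disordered pinning measure. We give a short and elementary proof of their theorem. Its main ingredient is a fourth moment bound, proved by induction on time, which applies both to the microscopic model and to a coarse-grained one. The classical Lindeberg exchange then gives convergence. Only the first order asymptotics of the return probabilities are used, so a finite variance of the underlying random walk is enough.
\end{abstract}

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Background}
In the disordered pinning model, a renewal process collects a random reward at each of its renewal times; see \cite{G07} for an introduction. When the renewal times are the zeros of a centered random walk on $\Z$ with finite variance, disorder is marginally relevant \cite{BL18}. Caravenna, Sun and Zygouras \cite{CSZ17} showed that a system of size $N$ then has a transition at an inverse temperature of order $(\log N)^{-1/2}$, as does the directed polymer in dimension two.

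For the polymer, the same authors constructed the scaling limit at the transition, the critical 2d stochastic heat flow \cite{CSZ23}. Wei and Yu \cite{WY} adapted that construction to the pinning model. Tsai \cite{Ts24} later characterized the stochastic heat flow by axioms which include its first four moments, and recent convergence proofs in dimension two proceed by checking these axioms \cite{Su26,DHP26}. Both routes rest on higher moment estimates, obtained by expanding over the collision patterns of several replicas and bounding the resulting operators. We show that for the pinning model a direct martingale computation can take the place of this analysis, and that most of the remaining work disappears with it.

\subsection{The pinning model and the main result}
Let $\tau\subset\{0,1,2,\dots\}$ be a renewal process with $0\in\tau$, law $\bP$ and expectation $\bE$. We assume that
\begin{equation}\label{eq:p}
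p(n):=\bP(n\in\tau)\sim(2\pi n)^{-1/2}\qquad\text{as }n\to\infty.
\end{equation}
By Gnedenko's local limit theorem \cite[Chapter~4]{IL71}, this holds for $\tau=\{n:S_n=0\}$ whenever $S$ is an irreducible aperiodic random walk on $\Z$, started at $0$, whose steps have mean $0$ and variance $1$.

The disorder $(\omega_n)_{n\in\Z}$ is i.i.d.\ and independent of $\tau$, with expectation $\E$ and
\begin{equation}\label{eq:omega}
\E[\omega_0]=0,\qquad\E[\omega_0^2]=1,\qquad\lambda(\beta):=\log\E[e^{\beta\omega_0}]<\infty\quad\text{for all small }|\beta|.
\end{equation}
Given positive numbers $\beta_N\to0$, put
\[
\zeta_n:=e^{\beta_N\omega_n-\lambda(\beta_N)}-1,\qquad\sigma_N^2:=\E[\zeta_0^2],\qquad R_N:=\sum_{n=1}^Np(n)^2\sim\frac{\log N}{2\pi}.
\]
The \emph{critical window} with parameter $\vartheta\in\R$ is the condition
\begin{equation}\label{eq:window}
\sigma_N^2=\frac1{R_N}\Big(1+\frac{\vartheta+o(1)}{\log N}\Big),\qquad\text{equivalently}\qquad\sigma_N^{-2}=R_N-\frac{\vartheta}{2\pi}+o(1).
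\end{equation}
For integers $m\le n$, the point-to-point partition function is
\begin{equation}\label{eq:Z}
Z_{m,n}:=\bE\Big[\exp\Big(\sum_{j=m}^n(\beta_N\omega_j-\lambda(\beta_N))\ind_{\{j-m\in\tau\}}\Big)\ind_{\{n-m\in\tau\}}\Big].
\end{equation}
It defines a random measure on $\R^2_\le:=\{(s,t)\in\R^2:s\le t\}$ by
\[
\cZ_N(\dd s,\dd t):=\sqrt N\,Z_{\lfloor Ns\rfloor,\lfloor Nt\rfloor}\,\dd s\,\dd t.
\]

\begin{theorem}\label{thm:main}
Assume \eqref{eq:p}, \eqref{eq:omega} and \eqref{eq:window}. Then $\cZ_N$ converges in distribution, for the vague topology, to a locally finite random measure $\mathscr L^\vartheta$ on $\R^2_\le$. The law of $\mathscr L^\vartheta$ depends only on $\vartheta$.
\end{theorem}

\begin{remark}
This contains \cite[Theorem~1.1]{WY}, where $\tau$ is the zero set of a walk as above with $\bE[|S_1|^{2+\kappa}]<\infty$ for some $\kappa>0$. Thus $\mathscr L^\vartheta$ is the critical disordered pinning measure of Wei and Yu. We need neither the extra moment nor an underlying walk; compare \cite[Remark~1.4]{WY}. We do not treat slowly varying corrections to \eqref{eq:p}, or the continuous model of \cite[Theorem~1.10]{WY}.
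\end{remark}

\subsection{Contributions and discussion}
The overall plan is that of \cite{CSZ23,WY}: expand in polynomial chaos, approximate in $L^2$ by a coarse-grained model, and use Lindeberg's method to show that the laws form a Cauchy sequence. Exchanging whole independent time intervals in the Lindeberg step is an idea of Tsai \cite{Ts24}. The renewal form of the second moment comes from \cite{CSZ19}, and a large Laplace parameter is used to control moments in \cite{GQT21,CSZ23,WY}. To our knowledge, the following two points are new.
\begin{itemize}
\item The fourth moment bound, Proposition~\ref{prop:four}, follows from one inequality which reproduces itself under induction on time. The power weight in it plays the role of the spatial weights in \cite[Lemma~6.8]{CSZ23} and \cite[Lemma~4.4]{WY}, inequalities whose $L^2$ prototype is in \cite{DFT94}. Here all that is left of them is the finiteness of one Beta integral.
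\item The coarse-grained model is obtained by \emph{decreasing} the microscopic kernel. It is therefore covered by the same moment bound, and its disorder consists of independent random vectors.
\end{itemize}
No result of the papers just mentioned is used. Given \eqref{eq:p}, we rely only on the continuity theorems for characteristic functions and Laplace transforms, and on two textbook facts about random measures, stated in Section~\ref{sec:reduction}.

\section{Proof outline, notation and tools}

\subsection{Proof outline and comparison with \texorpdfstring{\cite{WY}}{Wei and Yu}}
Wei and Yu first pass to a directed polymer with a spatial coordinate, using hitting time estimates, because their replica expansion needs the Markov property. They bound its moments through operator inequalities and a refined local limit theorem. Sharp renewal estimates then let them discard triples of nearby time intervals, which leaves a model with locally dependent disorder. That model requires a second moment analysis and a Lindeberg principle for dependent variables.

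We stay on the time axis. We cut it into $K$ blocks and each block into $L$ cells. Between different blocks we replace the kernel by a smaller one which depends only on the two cells. This costs $O((\log L)/L)$ in variance, whatever $K$ is. The result is a polynomial, with coefficients independent of $N$, in $K$ independent vectors. For fixed $L$, each vector contributes $O(K^{-5/12})$ in $L^4$. Exchanging all of them for those of another system thus costs $O(K\cdot K^{-5/4})$. We let $N$, then $K$, then $L$ tend to infinity.

\subsection{Polynomial chaos expansion}
A \emph{model} is a choice of $\tau$, $\omega$ and $(\beta_N)$ satisfying \eqref{eq:p}--\eqref{eq:window}, where $N$ may be restricted to any infinite set of positive integers. The integers $0,\dots,N-1$ are called \emph{sites}. A \emph{kernel} is a family of numbers $q(m,n)\ge0$ indexed by sites $m<n$. A function of one variable, such as $p$, is identified with the kernel $p(n-m)$. For sites $m\le n$ and bounded $\psi:[0,1)^2\to\R$, define
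\begin{align}
W^q(m,n)&:=\sum_{r\ge1}\ \sum_{m=n_1<\dots<n_r=n}\zeta_{n_1}\prod_{j=2}^rq(n_{j-1},n_j)\,\zeta_{n_j},\label{eq:W}\\
\cW_N^q(\psi)&:=\frac1{\sqrt N}\sum_{0\le m\le n<N}\psi\Big(\frac mN,\frac nN\Big)W^q(m,n).\label{eq:cW}
\end{align}
Distinct monomials $\zeta_{n_1}\cdots\zeta_{n_r}$ are centered and orthogonal. Hence so are the variables $W^q(m,n)$.

The exponential in \eqref{eq:Z} equals $\prod_{j=m}^n(1+\zeta_j\ind_{\{j-m\in\tau\}})$. Expanding the product and using the renewal property, we get for sites $m'\le n'$
\begin{equation}\label{eq:chaos}
Z_{m',n'}=p(n'-m')+\sum_{m'\le m\le n\le n'}p(m-m')\,W^p(m,n)\,p(n'-n).
\end{equation}
Through this identity, Theorem~\ref{thm:main} reduces to the following statement.

\begin{theorem}\label{thm:chaos}
For every model and every $\psi\in C([0,1]^2)$, the variables $\cW^p_N(\psi)$ converge in distribution. The limit law depends only on $\vartheta$ and $\psi$.
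\end{theorem}

\subsection{Second moment computations}
For $z>0$ let $A_N(z):=\sigma_N^{-2}-\sum_{n\ge1}p(n)^2e^{-zn/N}$. By \eqref{eq:p}, \eqref{eq:window} and dominated convergence of Riemann sums,
\begin{equation}\label{eq:A}
A_N(z)\longrightarrow A(z):=\frac1{2\pi}\Big(\int_0^\infty\frac{\ind_{\{t\le1\}}-e^{-zt}}t\,\dd t-\vartheta\Big)=\frac{\log z+\gamma-\vartheta}{2\pi},
\end{equation}
where $\gamma$ is Euler's constant. In particular $A(z)\to\infty$ as $z\to\infty$.

We now fix the constants. Choose $c\ge1$ such that $p(n)\le c(n+1)^{-1/2}$ for all $n\ge0$. Put
\[
\eta:=\frac19,\qquad B:=\int_0^\infty\frac{u^{-\eta}}{\sqrt{u(u+1)}}\,\dd u<\infty,
\]
and choose $\mu>0$ with $A(\mu)>1+10c^4B$. We work with the damped kernel
\[
k(n):=e^{-\mu n/(2N)}p(n),\qquad n\ge1.
\]
The exponential factors telescope in \eqref{eq:W}, so damping only changes the test function:
\begin{equation}\label{eq:damp}
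\cW_N^p(\psi)=\cW_N^k(\psi^\mu),\qquad\psi^\mu(s,t):=e^{\mu(t-s)/2}\psi(s,t).
\end{equation}

From \eqref{eq:omega} and $|e^x-1|\le|x|e^{|x|}$ we get $\E[\zeta_0^4]=O(\beta_N^4)$, while $\sigma_N^2\sim\beta_N^2$. Hence, for all large $N$,
\begin{equation}\label{eq:gap}
\sum_{n\ge1}k(n)^2+1+10c^4B\le\sigma_N^{-2},\qquad\E[\zeta_0^4]\le\sigma_N^2,\qquad\E[|\zeta_0|^3]\le\sigma_N^2.
\end{equation}
The first inequality comes from \eqref{eq:A}, and the third follows from the second by Cauchy--Schwarz. We assume \eqref{eq:gap} from now on.

\begin{lemma}\label{lem:two}
Let $\psi$ be bounded.
\begin{itemize}
\item[\rm(i)] $\E[\cW_N^k(\psi)^2]\le\|\psi\|_\infty^2$.
\item[\rm(ii)] For every kernel $q\le k$,
\[
\E\big[(\cW_N^k(\psi)-\cW_N^q(\psi))^2\big]\le\frac{\|\psi\|_\infty^2}N\sum_{0\le m<n<N}\big(k(n-m)^2-q(m,n)^2\big).
\]
\item[\rm(iii)] For intervals $I,J\subset[0,1)$, the sequence $\E[\cW_N^k(\ind_{I\times J})^2]$ has a limit which depends only on $I$, $J$, $\vartheta$ and $\mu$.
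\end{itemize}
\end{lemma}

\begin{proof}
By orthogonality, $\E[W^k(m,n)^2]=U_N(n-m)$, where
\[
U_N(n):=\sum_{r\ge1}\sigma_N^{2r}\sum_{0=n_1<\dots<n_r=n}\ \prod_{j=2}^rk(n_j-n_{j-1})^2,\qquad n\ge0.
\]
Summing a geometric series and using \eqref{eq:gap}, we find
\begin{equation}\label{eq:laplace}
\sum_{n\ge0}U_N(n)e^{-zn/N}=\frac1{A_N(\mu+z)}\le1,\qquad z\ge0.
\end{equation}
The case $z=0$ gives (i).

For (ii), fix $n_1<\dots<n_r$ and let $q_j\le k_j$ be the values of the two kernels at $(n_{j-1},n_j)$. Then
\[
\Big(\prod_jk_j-\prod_jq_j\Big)^2\le\prod_jk_j^2-\prod_jq_j^2\le\sum_j(k_j^2-q_j^2)\prod_{i\ne j}k_i^2.
\]
Multiply by $\sigma_N^{2r}\|\psi\|_\infty^2/N$ and sum over all sequences. Once the marked step $(n_{j-1},n_j)=(m,n)$ is fixed, the sums over the part ending at $m$ and over the part starting at $n$ are each at most $\sum_lU_N(l)\le1$. This gives (ii).

By \eqref{eq:A} and \eqref{eq:laplace}, the Laplace transforms of the measures $\nu_N:=\sum_nU_N(n)\delta_{n/N}$ converge for $z\ge0$ to $1/A(\mu+z)$, which is continuous at $z=0$. So $\nu_N$ converges weakly to a finite measure $\nu$ determined by $\vartheta$ and $\mu$. Therefore
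\[
\E[\cW_N^k(\ind_{I\times J})^2]=\int|I\cap(J-r)|\,\nu_N(\dd r)+O(1/N)\longrightarrow\int|I\cap(J-r)|\,\nu(\dd r),
\]
because the length $|I\cap(J-r)|$ is bounded and continuous in $r$.
\end{proof}

\subsection{Coarse-graining procedure}\label{sec:cg}
Fix integers $K,L\ge2$, set $M:=KL$, and let $N\ge M$. The \emph{cells} are the intervals $I_\ra:=[\ra/M,(\ra+1)/M)$ for $0\le\ra<M$. A site $n$ belongs to cell $[n]:=\lfloor Mn/N\rfloor$, and
\begin{equation}\label{eq:cells}
\big|[n]-[m]-M(n-m)/N\big|<1.
\end{equation}
For $0\le\ell<K$, \emph{block} $\ell$ consists of the cells $\ell L\le\ra<(\ell+1)L$. Let $\cE_\ell$ be the set of pairs $(\ra,\rb)$ of cells in block $\ell$ with $\ra\le\rb$. The \emph{coarse-grained disorder} is
\[
\Theta_N(\ra,\rb):=\cW_N^k(\ind_{I_\ra\times I_\rb}),\qquad(\ra,\rb)\in\cE_0\cup\dots\cup\cE_{K-1}.
\]
These variables are centered and pairwise orthogonal. The $K$ vectors $(\Theta_N(e))_{e\in\cE_\ell}$ are independent, since they involve disjoint sets of sites.

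Let $g(t):=(2\pi t)^{-1/2}$ for $t>0$ and $g(t):=0$ otherwise. Put
\[
g_\mu(t):=e^{-\mu t/2}g(t),\qquad\rho(j):=g_\mu\Big(\frac{j+2}M\Big)\ind_{\{j\ge2\}}.
\]
A \emph{chain} $\Gamma$ is a sequence of pairs $(\ra_j,\rb_j)\in\cE_{\ell_j}$, $1\le j\le r$, with $r\ge1$ and $\ell_1<\dots<\ell_r$. For a real array $\theta$ indexed like $\Theta_N$, define the weight of a chain and the \emph{coarse-grained model} by
\begin{equation}\label{eq:Lcg}
\theta(\Gamma):=\theta(\ra_1,\rb_1)\prod_{j=2}^r\rho(\ra_j-\rb_{j-1})\,\theta(\ra_j,\rb_j),\qquad
\Lcg(\psi|\theta):=\sum_\Gamma\psi\Big(\frac{\ra_1}M,\frac{\rb_r}M\Big)\theta(\Gamma).
\end{equation}
This polynomial in $\theta$ depends only on $\psi,K,L,\mu$, and it is affine in the variables of any one block.

It is also a microscopic model, for the kernel
\[
\bar k(m,n):=\begin{cases}k(n-m)&\text{if $m$ and $n$ lie in the same block},\\ N^{-1/2}\rho([n]-[m])&\text{otherwise}.\end{cases}
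\]
Indeed, group the sequences in \eqref{eq:W} by the blocks they visit and by their first and last cell in each of these blocks. If $r$ blocks are visited, the $r-1$ steps between blocks and the prefactor in \eqref{eq:cW} supply one factor $N^{-1/2}$ for each block. Hence
\begin{equation}\label{eq:identity}
\Lcg(\psi|\Theta_N)=\cW_N^{\bar k}(\psi)\qquad\text{if $\psi$ is constant on every square }I_\ra\times I_\rb.
\end{equation}

\subsection{Organization and conventions}
Section~\ref{sec:reduction} deduces Theorem~\ref{thm:main} from Theorem~\ref{thm:chaos}. Section~\ref{sec:four} proves the fourth moment bound. Sections~\ref{sec:approx} and~\ref{sec:cgmom} treat the coarse-grained model, and Section~\ref{sec:lind} proves Theorem~\ref{thm:chaos}.

We write $\|\cdot\|_r$ for the $L^r$ norm with respect to the disorder. A constant $C$ depends only on $c$, and $C_\psi$ only on $c$ and $\psi$. The meaning of ``large $N$'' may depend on the model and on $\mu,K,L$.

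\section{Proof of Theorem~\ref{thm:main}}\label{sec:reduction}
Assume Theorem~\ref{thm:chaos}. Let $\phi\in C_c(\R^2_\le)$, extended by zero to $\R^2$, and write $\cZ_N(\phi):=\int\phi\,\dd\cZ_N$.

Suppose first that $\phi$ is supported in $[0,1]^2$. Set $p(n):=0$ for $n<0$. By \eqref{eq:chaos},
\[
\cZ_N(\phi)=\iint\phi(s,t)\sqrt N\,p(\lfloor Nt\rfloor-\lfloor Ns\rfloor)\,\dd s\,\dd t+\cW_N^p(\psi_N),
\]
where
\[
\psi_N(u,v):=\iint\phi(s,t)\,\sqrt Np(\lceil N(u-s)\rceil)\,\sqrt Np(\lfloor N(t-v)\rfloor)\,\dd s\,\dd t.
\]
The first term is $\E[\cZ_N(\phi)]$. Its integrand is bounded by $c|\phi(s,t)|\,|t-s|^{-1/2}$, so it tends to $\iint\phi(s,t)g(t-s)\,\dd s\,\dd t$.

For $r\ne0$, both $\sqrt Np(\lceil Nr\rceil)$ and $\sqrt Np(\lfloor Nr\rfloor)$ are bounded by $c|r|^{-1/2}$ and tend to $g(r)$. They therefore converge to $g$ in $L^1([-1,1])$. It follows that $\psi_N$ converges uniformly on $[0,1]^2$ to
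\[
\psi(u,v):=\iint\phi(s,t)\,g(u-s)\,g(t-v)\,\dd s\,\dd t,
\]
which is continuous because translations are continuous in $L^1$. By \eqref{eq:damp} and Lemma~\ref{lem:two}(i), $\cW_N^p(\psi_N-\psi)\to0$ in $L^2$. Theorem~\ref{thm:chaos} now shows that $\cZ_N(\phi)$ converges to a law which depends only on $\vartheta$ and $\phi$.

For general $\phi$, note that the law of $\cZ_N$ is invariant under $(s,t)\mapsto(s+1,t+1)$. So we may assume that $\phi$ is supported in $[0,T]^2$ for an integer $T\ge1$. Then
\[
\cZ_N(\phi)=T^{3/2}\iint\phi(Ts,Tt)\,\sqrt{TN}\,Z_{\lfloor TNs\rfloor,\lfloor TNt\rfloor}\,\dd s\,\dd t.
\]
Since $R_{TN}-R_N\to(\log T)/(2\pi)$, the sizes $TN$ with inverse temperatures $\beta_N$ form a model with parameter $\vartheta+\log T$. The previous case applies to this model.

Finally we use two standard facts about locally finite random measures on a locally compact second countable Hausdorff space \cite[Chapters~2 and~4]{K17}. A sequence is relatively compact in distribution, for the vague topology, if its masses on each compact set are tight. The law of a random measure is determined by the laws of its integrals against functions in $C_c$.

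We have seen that $\E[\cZ_N(\phi)]$ converges for every $\phi$, so the first fact applies to $(\cZ_N)$. By the second, all subsequential limits, for all models with parameter $\vartheta$, have the same law. \qed

\section{Moment estimates}\label{sec:four}
Fix $N$ satisfying \eqref{eq:gap}, a kernel $q\le k$, and numbers $x_0,\dots,x_{N-1}\in[-1,1]$. Let $Y$ solve the discrete Volterra equation
\begin{equation}\label{eq:Y}
Y_n=x_n+\sum_{m<n}q(m,n)\,\zeta_mY_m,\qquad 0\le n<N.
\end{equation}
Then $Y_n$ is a multilinear polynomial in $\zeta_0,\dots,\zeta_{n-1}$, and iterating \eqref{eq:Y} gives
\begin{equation}\label{eq:YW}
\zeta_nY_n=\sum_{m\le n}x_mW^q(m,n).
\end{equation}

For an integer $0\le t\le N$ and a real number $1\le d\le2N-t$, let $\cV(t,d)$ be the class of random variables
\begin{equation}\label{eq:V}
V=v+\sum_{0\le s<t}y_s\,\zeta_sY_s,\qquad\text{with deterministic}\quad|v|\le1,\quad|y_s|\le\frac c{\sqrt{t-s+d}}.
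\end{equation}
The example to keep in mind is the conditional expectation of $Y_{t+d-1}$ given $\zeta_0,\dots,\zeta_{t-1}$. Note that $Y_t\in\cV(t,1)$ for $t<N$. Also, if $V\in\cV(t,d)$ and $s\le t$, then the partial sum $V_s:=v+\sum_{r<s}y_r\zeta_rY_r$ belongs to $\cV(s,t-s+d)$. Put
\[
h(u):=(2N/u)^\eta,\qquad u>0.
\]

\begin{proposition}\label{prop:four}
Every $V\in\cV(t,d)$ satisfies
\begin{align}
\sigma_N^2\,\E[Y_t^2V^2]&\le h(d)\qquad\text{if }t<N,\label{eq:mixed}\\
\E[V^4]&\le100c^4\,h(d).\label{eq:fourth}
\end{align}
\end{proposition}

The reason to start with \eqref{eq:mixed} is that only one term in its evolution has the critical size $\log N$. That term comes with the exact coefficient $\sum_jk(j)^2$. All other terms fit into the gap left in \eqref{eq:gap}, so crude bounds suffice for them.

\begin{proof}[Proof of \eqref{eq:mixed}]
We use induction on $t$, for all $d$ and $V$ at once. Assume the claim at all times $s<t$; for $t=0$ there is nothing to assume. Let $H_s:=x_t+\sum_{r<s}q(r,t)\zeta_rY_r$ be the partial sums of $Y_t$.

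Fix $s<t$ and write $j:=t-s$, $a:=q(s,t)$ and $b:=y_s$. Then
\[
H_{s+1}=H_s+a\zeta_sY_s,\qquad V_{s+1}=V_s+b\zeta_sY_s.
\]
Since $\zeta_s$ is centered and independent of $(H_s,V_s,Y_s)$,
\begin{equation}\label{eq:step}
\begin{split}
\E[H_{s+1}^2V_{s+1}^2]-\E[H_s^2V_s^2]={}&a^2\sigma_N^2\,\E[Y_s^2V_s^2]+\sigma_N^2\,\E\big[Y_s^2(b^2H_s^2+4abH_sV_s)\big]\\
&+2ab\,\E[\zeta_s^3]\,\E\big[Y_s^3(aV_s+bH_s)\big]+a^2b^2\,\E[\zeta_s^4]\,\E[Y_s^4].
\end{split}
\end{equation}
We have $V_s\in\cV(s,j+d)$, $H_s\in\cV(s,j+1)$ and $Y_s\in\cV(s,1)$. By the induction hypothesis and the monotonicity of $h$, the first term on the right of \eqref{eq:step} is at most $k(j)^2h(d)$.

For the other terms, put $\bar Y:=j^{-1/2}Y_s$. As $h(1)/j\le h(j)$, the induction hypothesis and Cauchy--Schwarz give
\[
\sigma_N^2\,\E\big[Y_s^2|FG|\big]\le h(j)\qquad\text{for all }F,G\in\{H_s,V_s,\bar Y\}.
\]
Moreover $0\le a\le c/\sqrt j$ and $|b|\le c/\sqrt{j+d}\le c/\sqrt j$. With the moment bounds in \eqref{eq:gap}, the other terms of \eqref{eq:step} therefore add up to at most
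\[
\frac{c^2\sigma_N^2}{\sqrt{j(j+d)}}\,\E\Big[Y_s^2\Big(H_s^2+4|H_sV_s|+2c|\bar YV_s|+2c|\bar YH_s|+c^2\bar Y^2\Big)\Big]\le\frac{10c^4\,h(j)}{\sqrt{j(j+d)}}.
\]
By monotonicity and scaling,
\[
\sum_{j\ge1}\frac{h(j)}{\sqrt{j(j+d)}}\le\int_0^\infty\frac{h(u)}{\sqrt{u(u+d)}}\,\dd u=B\,h(d).
\]
Now sum \eqref{eq:step} over $s<t$. Since $H_0^2V_0^2\le1\le h(d)$, we obtain
\[
\E[Y_t^2V^2]\le\Big(1+\sum_{j\ge1}k(j)^2+10c^4B\Big)h(d)\le\sigma_N^{-2}\,h(d),
\]
where the last step is \eqref{eq:gap}. This closes the induction.
\end{proof}

\begin{proof}[Proof of \eqref{eq:fourth}]
Fix $s<t$ and write $u:=t-s+d$ and $b:=y_s$, so that $b^2\le c^2/u$. By \eqref{eq:mixed},
\[
\sigma_N^2\,\E[Y_s^2V_s^2]\le h(u),\qquad\sigma_N^2\,\E[Y_s^2(bY_s)^2]\le c^2h(1)/u\le c^2h(u).
\]
Expanding $(V_s+b\zeta_sY_s)^4$ and using \eqref{eq:gap} and Cauchy--Schwarz, we get
\[
\E[V_{s+1}^4]-\E[V_s^4]\le b^2\sigma_N^2\,\E\Big[Y_s^2\big(6V_s^2+4|bY_sV_s|+(bY_s)^2\big)\Big]\le11c^4\,\frac{h(u)}u.
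\]
Summing over $s$ gives $\E[V^4]\le1+11c^4\int_d^\infty h(u)u^{-1}\dd u=1+99c^4h(d)\le100c^4h(d)$.
\end{proof}

\section{Approximation by the coarse-grained model}\label{sec:approx}

\begin{lemma}\label{lem:approx}
Fix $K$ and $L$. Then $\bar k\le k$ for large $N$. If $\psi$ is constant on every square $I_\ra\times I_\rb$, then
\[
\limsup_{N\to\infty}\big\|\cW_N^k(\psi)-\Lcg(\psi|\Theta_N)\big\|_2^2\le\|\psi\|_\infty^2\,\frac{2c^2+1+\log L}L.
\]
\end{lemma}

\begin{proof}
The two kernels differ only at sites $m<n$ in different blocks. For such sites write $j:=n-m$ and $t:=j/N$. By \eqref{eq:p},
\begin{equation}\label{eq:unif}
\sqrt Nk(j)=(1+o(1))\,g_\mu(t)\qquad\text{uniformly for }1/M\le t\le1.
\end{equation}
If $\bar k(m,n)\ne0$, then $[n]-[m]\ge2$. In that case \eqref{eq:cells} gives $t>1/M$ and
\begin{equation}\label{eq:sandwich}
g_\mu(t+3/M)\le\sqrt N\,\bar k(m,n)\le g_\mu(t+1/M)\le(1+1/M)^{-1/2}g_\mu(t).
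\end{equation}
Together with \eqref{eq:unif}, this shows that $\bar k\le k$ for large $N$.

By \eqref{eq:identity} and Lemma~\ref{lem:two}(ii), it remains to bound $N^{-1}\sum_{m<n}(k(n-m)^2-\bar k(m,n)^2)$. At most $\min(N,Kj)$ pairs at distance $j$ lie in different blocks. Since $k(j)^2\le c^2/j$, the distances $j\le2N/M$ contribute at most $2c^2K/M=2c^2/L$.

If $j>2N/M$, then $[n]-[m]\ge2$ by \eqref{eq:cells}, so \eqref{eq:sandwich} applies. The derivative of $g_\mu^2$ at $t$ has absolute value $(1+\mu t)e^{-\mu t}/(2\pi t^2)\le1/(2\pi t^2)$. Hence, uniformly in these pairs,
\[
N\big(k(j)^2-\bar k(m,n)^2\big)\le g_\mu(t)^2-g_\mu(t+3/M)^2+o(1)\le\frac1{Mt^2}+o(1).
\]
As $N\to\infty$, their contribution is therefore at most
\[
\int_{1/M}^\infty\frac{\min(1,Kt)}{Mt^2}\,\dd t=\frac{1+\log L}L.\qedhere
\]
\end{proof}

\section{Moment estimates for the coarse-grained model}\label{sec:cgmom}
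Let $f:[0,1)\to[-1,1]$ be constant on cells, with value $f_\ra$ on $I_\ra$. In the notation of \eqref{eq:Lcg}, define
\begin{align*}
X^-_\ra(f|\theta)&:=f_\ra+\sum_{\Gamma\text{ before }\ra}f_{\ra_1}\,\theta(\Gamma)\,\rho(\ra-\rb_r),\\
X^+_\rb(f|\theta)&:=f_\rb+\sum_{\Gamma\text{ after }\rb}\rho(\ra_1-\rb)\,\theta(\Gamma)\,f_{\rb_r}.
\end{align*}
The first sum is over chains whose blocks all strictly precede the block of $\ra$. The second is over chains whose blocks all strictly follow the block of $\rb$. Let $f'$ be another such function, and write $(f\otimes f')(s,t):=f(s)f'(t)$. Splitting a chain at $(\ra,\rb)$ shows that
\begin{equation}\label{eq:derivative}
\frac{\partial\Lcg(f\otimes f'|\theta)}{\partial\theta(\ra,\rb)}=X^-_\ra(f|\theta)\,X^+_\rb(f'|\theta).
\end{equation}

\begin{lemma}\label{lem:cgmom}
For large $N$, every pair $(\ra,\rb)\in\bigcup_\ell\cE_\ell$ and every $f$ as above,
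\[
\|\Theta_N(\ra,\rb)\|_4\le CM^{-\frac12+\frac1{36}},\qquad
\|X^-_\ra(f|\Theta_N)\|_4+\|X^+_\rb(f|\Theta_N)\|_4\le CM^{\frac1{36}}.
\]
\end{lemma}

\begin{proof}
Take $d:=N/M\in[1,N]$. By \eqref{eq:fourth}, every element of a class $\cV(t,d)$ has $L^4$ norm at most $CM^{1/36}$. We place each variable in such a class.

For $\Theta_N(\ra,\rb)$, use \eqref{eq:Y} with $q=k$ and $x_m=\ind_{\{[m]=\ra\}}$. By \eqref{eq:YW},
\[
\sqrt{M/3}\;\Theta_N(\ra,\rb)=\sum_{s:\,[s]=\rb}(3d)^{-1/2}\zeta_sY_s.
\]
Let $t-1$ be the last site of cell $\rb$. The sites $s$ of this cell satisfy $t-s+d\le3d$, so the right side belongs to $\cV(t,d)$.

For $X^-_\ra$, use \eqref{eq:Y} with $x_m=f(m/N)$ and $q=\bar k$, which Lemma~\ref{lem:approx} allows. Let $t$ be the first site in the block of $\ra$. By \eqref{eq:YW} and the grouping that led to \eqref{eq:identity},
\[
X^-_\ra(f|\Theta_N)=f_\ra+\sum_{s<t}N^{-1/2}\rho(\ra-[s])\,\zeta_sY_s.
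\]
Since $\ra\ge[t]$, the definition of $\rho$ and \eqref{eq:cells} give
\[
N^{-1/2}\rho(\ra-[s])\le\big(d\,([t]-[s]+2)\big)^{-1/2}\le(t-s+d)^{-1/2}.
\]
Thus $X^-_\ra(f|\Theta_N)\in\cV(t,d)$.

For $X^+_\rb$, relabel the sites by $n\mapsto N-1-n$ and the cells by $\ra\mapsto M-1-\ra$. This preserves the law of the disorder, the inequality $\bar k\le k$ and \eqref{eq:cells}, so the argument for $X^-$ applies.
\end{proof}

\section{Proof of Theorem~\ref{thm:chaos}}\label{sec:lind}
Take two independent models with the same $\vartheta$, possibly two copies of one model. Mark the objects of the second with a tilde. Choose the same $c$ and $\mu$ for both, so that they share the polynomial \eqref{eq:Lcg}. For bounded $\psi$, put
\[
\delta(\psi):=\limsup_{N,\tilde N\to\infty}\Big|\E\big[e^{\ii\cW_N^k(\psi)}\big]-\E\big[e^{\ii\widetilde\cW_{\tilde N}^{\tilde k}(\psi)}\big]\Big|.
\]
It suffices to prove that $\delta(\psi)=0$ for all $\psi\in C([0,1]^2)$. Indeed, applying this to real multiples of $\psi$ shows that the characteristic functions of $\cW_N^k(\psi)$ are pointwise Cauchy, with the same limit for both models. The laws are tight by Lemma~\ref{lem:two}(i), so they converge, and \eqref{eq:damp} gives the theorem.

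By Lemma~\ref{lem:two}(i), $|\delta(\psi)-\delta(\psi')|\le2\|\psi-\psi'\|_\infty$. We may therefore replace $\psi$ by a step function, constant on the half-open squares of a grid of mesh $1/K_0$. Let $K\ge2$ be a multiple of $K_0$, let $L\ge2$, and take $N$ and $\tilde N$ large. Write $\Theta:=\Theta_N$ and $\tilde\Theta:=\tilde\Theta_{\tilde N}$.

\medskip\noindent\textbf{Step 1: exchanging one block.}
For $0\le\ell\le K$, let $\theta^\ell$ be the array which equals $\Theta$ on the blocks before $\ell$ and $\tilde\Theta$ on the others. Thus $\theta^0=\tilde\Theta$ and $\theta^K=\Theta$. Fix $\ell<K$. As the polynomial is affine in the variables of block $\ell$, we can write
\[
\Lcg(\psi|\theta^{\ell+1})=F+\Delta,\qquad\Lcg(\psi|\theta^\ell)=F+\tilde\Delta,
\]
where
\[
\Delta:=\sum_{e\in\cE_\ell}D_e\,\Theta(e),\qquad\tilde\Delta:=\sum_{e\in\cE_\ell}D_e\,\tilde\Theta(e).
\]
The family $(F,(D_e)_{e\in\cE_\ell})$ involves only the other blocks, so it is independent of $(\Theta(e),\tilde\Theta(e))_{e\in\cE_\ell}$.

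The function $\psi$ is a linear combination of $K_0^2$ products $f\otimes f'$ of indicator functions. By \eqref{eq:derivative}, $D_{(\ra,\rb)}$ is the same combination of the products $X^-_\ra(f|\Theta)\,X^+_\rb(f'|\tilde\Theta)$, whose two factors are independent. Lemma~\ref{lem:cgmom} and $|\cE_\ell|\le L^2$ then give
\begin{equation}\label{eq:influence}
\|D_e\|_4\le C_\psi M^{1/18},\qquad\|\Delta\|_4+\|\tilde\Delta\|_4\le C_\psi L^2M^{-5/12}.
\end{equation}

Apply the inequality $|e^{\ii z}-1-\ii z+z^2/2|\le|z|^3/6$ to $z=\Delta$ and $z=\tilde\Delta$. The variables $\Theta(e)$ are centered and orthogonal, and so are the $\tilde\Theta(e)$. Hence
\[
\big|\E[e^{\ii(F+\Delta)}]-\E[e^{\ii(F+\tilde\Delta)}]\big|\le\frac12\sum_{e\in\cE_\ell}\E[D_e^2]\,\big|\E[\Theta(e)^2]-\E[\tilde\Theta(e)^2]\big|+\frac{\|\Delta\|_3^3+\|\tilde\Delta\|_3^3}6.
\]
By Lemma~\ref{lem:two}(iii) and \eqref{eq:influence}, the sum over $e$ tends to $0$ as $N,\tilde N\to\infty$. By \eqref{eq:influence}, the last term is at most $C_\psi L^6M^{-5/4}$.

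\medskip\noindent\textbf{Step 2: conclusion.}
Sum this estimate over the $K$ blocks, and apply Lemma~\ref{lem:approx} to both models. Since $M\ge K$, we obtain
\[
\delta(\psi)\le2\|\psi\|_\infty\Big(\frac{2c^2+1+\log L}L\Big)^{1/2}+C_\psi L^6K^{-1/4}.
\]
Let $K\to\infty$ along multiples of $K_0$, and then let $L\to\infty$. This gives $\delta(\psi)=0$, which proves Theorem~\ref{thm:chaos} and hence Theorem~\ref{thm:main}. \qed

\end{document}
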